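\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage{float}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[Hadamard matrices of prime order]{Continuous families of complex Hadamard matrices of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complex Hadamard matrices of composite order are easy to deform, but deformations in prime order are rare. Petrescu found the first ones in 1997, for five primes.

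We prove that there are infinitely many primes $n$ for which the complex Hadamard matrices of order $n$ form uncountably many equivalence classes. We also settle the algebraic form of the problem for all primes: type II matrices of order $n$, or equivalently orthogonal pairs of Cartan subalgebras of $\mathfrak{sl}_n$, come in continuous families for every prime $n\geq 7$. The latter result uses the absence of truncated point modules over a quadratic algebra with circulant relations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complex Hadamard matrices}
Let $H$ be an $n\times n$ complex matrix with no zero entry, and let $H^{\vee}$ be the matrix with entries $H^\vee_{ij}=1/H_{ji}$. One says that $H$ is of \emph{type II} if $HH^\vee=nI$. If moreover all entries of $H$ have modulus one, so that $H^\vee=H^*$, then $H$ is a \emph{complex Hadamard matrix}. Two such matrices are \emph{equivalent} if they differ by permuting and rescaling rows and columns. Complex Hadamard matrices describe orthogonal pairs of maximal abelian $*$-subalgebras of $M_n(\CC)$ \cite{Popa,Haagerup97}, and also pairs of mutually unbiased bases. Type II matrices describe orthogonal pairs of Cartan subalgebras of $\mathfrak{sl}_n$; see \cite{BZ}.

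When $n$ is composite, one can insert free phases into a tensor product and obtain a continuum of equivalence classes \cite{Dita}. Nothing of this sort is available when $n$ is prime, and Popa \cite{Popa} conjectured that the Fourier matrix is then the only complex Hadamard matrix. This holds for $n=2,3,5$ \cite{Haagerup97}. It fails for all larger primes \cite{Bjorck,HJ,MW}, but the counterexamples given there are circulant, and circulant matrices of a given prime order form only finitely many classes \cite{Haagerup08}. The question of finiteness therefore remained.

\begin{prob}\label{prob:main}
For which primes $n$ are there infinitely many inequivalent complex Hadamard matrices of order $n$? In particular, are there infinitely many such primes?
\end{prob}

Petrescu \cite{Petrescu} constructed continuous families for $n=7,13,19,31,79$. Nicoara \cite{Nicoara} explained the mechanism behind them in terms of commuting squares, and Petrescu's arrays are studied further in \cite{Szollosi}. Very recently, families were found for $n=17$ \cite{Seventeen}. To the best of our knowledge, families have been known for only finitely many primes, even if one allows type II matrices.

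\subsection{Truncated point modules}
For a prime $p$, consider the quadratic algebra
\[
\A_p=\CC\langle X_a : a\in\ZZ_p\rangle\Big/\Big\langle X_a^2\ \ (a\in \ZZ_p),\quad \sum_{a}X_{a+d}X_a\ \ (d\in\ZZ_p)\Big\rangle .
\]
For odd $p$, it covers the Nichols algebra of the affine rack $\Aff(p,-1)$ with cocycle $-1$. A $2$-truncated point module over $\A_p$ has a basis $e_0,e_1,e_2$ with $X_ae_0=x_ae_1$ and $X_ae_1=y_ae_2$, where $x,y\in\CC^p$ are non-zero and
\begin{equation}\label{eq:points}
x_ay_a=0\quad(a\in\ZZ_p),\qquad \sum_a x_ay_{a+d}=0\quad (d\in\ZZ_p).
\end{equation}
Greenfeld, Vendramin and Venkatesh \cite[Lemma 5.1]{GVV} deduced from the uncertainty principle on $\ZZ_p$ that no such module exists. The same bilinear statement is at the heart of Haagerup's earlier finiteness theorem \cite{Haagerup08}.

Here we use this rigidity to produce deformations. Since the homogeneous system \eqref{eq:points} has no non-trivial solutions, every consistent inhomogeneous version of it can be solved. This gives circulant blocks with prescribed spectral data, and such blocks can be joined by rank one blocks carrying free parameters. The outcome is a family of type II matrices for every prime $n\geq7$.

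For the entries to have modulus one, the spectral data must be positive, and this restricts the block sizes severely. It is proposed in \cite{GVV} to pass to modules of width two when those of width one are too scarce. Similarly, we solve circulant equations of length three in $2\times2$ matrices. At this step the proof is direct.

\subsection{Main results}
Our main theorem answers the second question in Problem~\ref{prob:main}.

\begin{thm}\label{thm:primes}
There are infinitely many primes $n$ for which there exists a $3$-parameter family of complex Hadamard matrices of order $n$. For these primes, the complex Hadamard matrices of order $n$ form uncountably many equivalence classes.
\end{thm}

We deduce it from a construction whose only input is a real Hadamard matrix.

\begin{thm}\label{thm:24}
Let $m$ be sufficiently large, and suppose that a real Hadamard matrix of order $m+1$ exists. Then there is a $3$-parameter family of complex Hadamard matrices of order $24m+1$.
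\end{thm}

Under the Hadamard conjecture, this would cover all large $n\equiv 73\pmod{96}$. Theorem~\ref{thm:primes} is unconditional.

For type II matrices we obtain a complete answer.

\begin{thm}\label{thm:typeII}
Let $n$ be a prime, and let $p<p'$ be primes with $pp'<n$. Then there is a $\binom p2$-parameter family of type II matrices of order $n$. In particular, for every prime $n\geq7$ there are uncountably many inequivalent type II matrices of order $n$.
\end{thm}

The bound $7$ is sharp, since there are only finitely many classes in orders $2$, $3$ and $5$; see \cite{Nomura}. By the prime number theorem, the number of parameters can be taken to be $(\frac12-o(1))n$.

For special block sizes, the construction behind Theorem~\ref{thm:typeII} already gives complex Hadamard matrices. It is not known whether infinitely many of the resulting orders are prime.

\begin{prop}\label{prop:plane}
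For every prime power $q\geq3$ there is a $\binom{q-1}{2}$-parameter family of complex Hadamard matrices of order $q^2-q+1$.
\end{prop}

\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|l|l|l|l|l|}
\hline
$q$ & 3 & 4 & 7 & 9 & 13 & 16 & 25\\ \hline
Order & 7 & 13 & 43 & 73 & 157 & 241 & 601\\ \hline
Parameters & 1 & 3 & 15 & 28 & 66 & 105 & 276\\ \hline
\end{tabular}
\caption{The first prime orders in Proposition~\ref{prop:plane}. The orders $7$ and $13$ are among those of \cite{Petrescu}.}
\end{table}

Several ingredients are borrowed. In all our families, a parameter multiplies one block by $t$ and another by $t^{-1}$, as in Petrescu's examples. Assembling orthogonal matrices from rank one blocks goes back to \cite{GS,Kharaghani}. Substituting two complex numbers for the entries of a Hadamard core is a standard device; see \cite{Bjorck,MW,Szollosi}.

\medskip

\emph{Conventions.} We write $\ZZ_g=\ZZ/g\ZZ$, and $\TT$ for the unit circle. The all-ones vector and matrix are $\one$ and $J$. A matrix is \emph{dephased} if its first row and first column consist of ones. A \emph{$k$-parameter family} of complex Hadamard (respectively, type II) matrices is a continuous injection of $\TT^k$ (respectively, $(\CC^\times)^k$) into the set of dephased ones. An equivalence class in order $n$ contains at most $(n!)^2$ dephased matrices, so a family with $k\geq1$ meets uncountably many classes.

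\section{Circulant matrices with prescribed weights}\label{sec:weights}

For functions $x,y\colon\ZZ_g\to\CC$ and a character $\xi$ of $\ZZ_g$, put
\[
\hat x(\xi)=\sum_a x_a\overline{\xi(a)},\qquad \check y(\xi)=\sum_a y_a\xi(a).
\]
Then
\begin{equation}\label{eq:correlation}
\hat x(\xi)\check y(\xi)=\sum_d\xi(d)\sum_a x_ay_{a+d},
\qquad
\sum_\xi \hat x(\xi)\check y(\xi)=g\sum_a x_ay_a .
\end{equation}
By the first identity, the next lemma says that $\A_p$ has no $2$-truncated point modules. We recall the short proof.

\begin{lem}[{\cite{GVV,Haagerup08}}]\label{lem:nopoints}
Let $p$ be a prime and let $x,y\colon\ZZ_p\to\CC$. If $xy=0$ and $\hat x\check y=0$ pointwise, then $x=0$ or $y=0$.
\end{lem}

\begin{proof}
The hypotheses give $|\supp x|+|\supp y|\leq p$ and $|\supp\hat x|+|\supp\check y|\leq p$. By \cite[Theorem 1.1]{Tao}, every non-zero $f\colon\ZZ_p\to\CC$ satisfies $|\supp f|+|\supp\hat f|\geq p+1$. If both $x$ and $y$ were non-zero, we would get $2p+2\leq2p$.
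\end{proof}

The following consequence is implicit in \cite{Haagerup08}.

\begin{prop}\label{prop:onto}
Let $p$ be a prime. Let $\mu_a$ and $\nu_\xi$ be complex numbers, indexed by the elements and the characters of $\ZZ_p$, with $\sum_\xi\nu_\xi=p\sum_a\mu_a$. Then there are $x,y\colon\ZZ_p\to\CC$ such that $x_ay_a=\mu_a$ for all $a$ and $\hat x(\xi)\check y(\xi)=\nu_\xi$ for all $\xi$.
\end{prop}

\begin{proof}
The pairs $(\mu,\nu)$ in the statement form a vector space $V$ of dimension $2p-1$. By \eqref{eq:correlation}, the bilinear map $(x,y)\mapsto(xy,\hat x\check y)$ takes values in $V$. By Lemma~\ref{lem:nopoints}, it defines a morphism
\[
\PP^{p-1}\times\PP^{p-1}\longrightarrow\PP(V).
\]
This is a linear projection of the Segre variety from a centre disjoint from it, so it is finite. Both sides are irreducible projective varieties of dimension $2p-2$, hence the morphism is surjective. It remains to rescale $x$.
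\end{proof}

\begin{defn}
Let $f\colon\ZZ_g\to\CC^\times$ and $h=1/f$. The \emph{weight} of $f$ at a character $\xi$ is $\hat f(\xi)\check h(\xi)$.
\end{defn}

If $f$ takes values in $\TT$, its weight at $\xi$ is $|\hat f(\xi)|^2$.

\begin{cor}\label{cor:weights}
Let $n$ be a prime, let $2\leq g<n$, and let $L\leq\ZZ_g$ be a subgroup of prime index $p$. Let $\nu_\xi$ be complex numbers, indexed by the characters of $\ZZ_g$, such that $\sum_\xi\nu_\xi=g^2$, and $\nu_\xi=n$ whenever $\xi$ is non-trivial on $L$. Then some $f\colon\ZZ_g\to\CC^\times$ has weight $\nu_\xi$ at every $\xi$.
\end{cor}

\begin{proof}
Let $\ell=|L|$ and let $\pi\colon\ZZ_g\to\ZZ_p$ be the quotient map. Choose $z\in\CC^\times$ with $2-z-z^{-1}=n$. Put $\mu_a=\ell^2$ for $a\neq0$, and
\[
\mu_0=(\ell-1+z)(\ell-1+z^{-1})=\ell^2-(\ell-1)n .
\]
We have $\mu_0\neq0$ because $n\nmid\ell$. Moreover, $p\sum_a\mu_a=g^2-(g-p)n$, and this is the sum of $\nu_\xi$ over the characters that factor through $\pi$. Apply Proposition~\ref{prop:onto} to these numbers to obtain $x,y\colon\ZZ_p\to\CC^\times$. With $c=x_0/(\ell-1+z)$, define
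\[
f(k)=\begin{cases}
x_{\pi(k)}/\ell & \text{if } k\notin L,\\
c & \text{if } k\in L\setminus\{0\},\\
zc & \text{if } k=0.
\end{cases}
\]
The sums of $f$ and of $1/f$ over $\pi^{-1}(a)$ are $x_a$ and $\mu_a/x_a=y_a$. So $f$ has the required weight at the characters that factor through $\pi$. Any other character sums to zero over each coset of $L$, so the weight there is $(z-1)c\cdot(z^{-1}-1)c^{-1}=n$.
\end{proof}

\section{Families from circulant blocks}\label{sec:blocks}

We now join circulant diagonal blocks by blocks of rank one.

\begin{prop}\label{prop:blocks}
Let $N\geq3$ and $n=g_1+\cdots+g_N$, with $n\neq g_ig_j$ for $i\neq j$. For each $i$, let $\xi_{ij}$, $j\neq i$, be distinct characters of $\ZZ_{g_i}$. Suppose that $f_i\colon\ZZ_{g_i}\to\CC^\times$ has weight $n-g_ig_j$ at $\xi_{ij}$, and weight $n$ at all other characters. Then there is a $\binom{N-1}{2}$-parameter family of type II matrices of order $n$. If all $f_i$ take values in $\TT$, then there is such a family of complex Hadamard matrices.
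\end{prop}

\begin{proof}
Put $h_i=1/f_i$, $\lambda_{ij}=\hat f_i(\xi_{ij})$ and $\lambda'_{ij}=\check h_i(\xi_{ij})$. Then
\[
\lambda_{ij}\lambda'_{ij}=n-g_ig_j=\lambda_{ji}\lambda'_{ji}\neq0 .
\]
Hence, for any choice of $t_{ij}\in\CC^\times$ with $i<j$, we can define $t_{ji}$ by
\begin{equation}\label{eq:t}
t_{ij}t_{ji}=-\lambda_{ij}/\lambda'_{ji}=-\lambda_{ji}/\lambda'_{ij}.
\end{equation}
Index the rows and columns of $H$ by the disjoint union of the groups $\ZZ_{g_i}$, and define its blocks by
\[
H_{ii}(a,b)=f_i(a-b),\qquad H_{ij}(a,b)=t_{ij}\,\xi_{ij}(a)\overline{\xi_{ji}(b)}\quad(i\neq j).
\]
The blocks of $H^\vee$ are
\[
H^\vee_{ii}(a,b)=h_i(b-a),\qquad H^\vee_{ij}(a,b)=t_{ji}^{-1}\,\xi_{ij}(a)\overline{\xi_{ji}(b)}\quad(i\neq j).
\]

The characters of the groups $\ZZ_{g_i}$, extended by zero, form a basis of $\CC^n$. A character $\xi$ of $\ZZ_{g_i}$ different from all $\xi_{ij}$ is an eigenvector of $H$ and of $H^\vee$. The eigenvalues are $\hat f_i(\xi)$ and $\check h_i(\xi)$, and their product is $n$. For $i\neq j$, the plane spanned by $\xi_{ij}$ and $\xi_{ji}$ is invariant under both matrices, and $HH^\vee$ acts on it by
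\[
\begin{pmatrix}\lambda_{ij}&g_jt_{ij}\\ g_it_{ji}&\lambda_{ji}\end{pmatrix}
\begin{pmatrix}\lambda'_{ij}&g_j/t_{ji}\\ g_i/t_{ij}&\lambda'_{ji}\end{pmatrix}
=\begin{pmatrix}n&0\\0&n\end{pmatrix},
\]
where we used \eqref{eq:t}. Thus $H$ is of type II.

Set $t_{1j}=1$ for all $j>1$. The first row and the first column of $H$ do not involve the remaining parameters $t_{ij}$, $2\leq i<j\leq N$. Dephasing therefore multiplies each entry by a constant, and different values of these parameters give different dephased matrices.

Finally, if the $f_i$ take values in $\TT$, then $\lambda'_{ij}=\overline{\lambda_{ij}}$ and $|\lambda_{ij}|=|\lambda_{ji}|$. By \eqref{eq:t}, choosing $t_{ij}\in\TT$ for $i<j$ gives all entries of $H$ modulus one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typeII}]
Since $n>pp'$, we can write $n=ap+bp'$ with integers $a,b\geq0$, and then $a+b\geq n/p'>p$. By grouping copies of $p$ together and copies of $p'$ together, we obtain $n=g_1+\cdots+g_N$, where $N=p+1\geq 3$ and each $g_i$ is a positive multiple of $p$ or of $p'$. As $n$ is prime, $n\neq g_ig_j$.

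Each $\ZZ_{g_i}$ has a subgroup $L_i$ of prime index at least $N-1$, so we can choose distinct characters $\xi_{ij}$, $j\neq i$, that are trivial on $L_i$. The weights required in Proposition~\ref{prop:blocks} add up to
\[
ng_i-g_i\sum_{j\neq i}g_j=g_i^2 .
\]
By Corollary~\ref{cor:weights}, suitable functions $f_i$ exist, and Proposition~\ref{prop:blocks} gives the family. For the last assertion take $p=2$ and $p'=3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Take $N=q$, $g_1=q$ and $g_2=\cdots=g_q=q-1$, so that $n=q^2-q+1$. For distinct $i,j\geq2$ we have $n-g_1g_i=1$ and $n-g_ig_j=q$.

Let $f_1(0)=e^{\pi\mathrm{i}/3}$ and $f_1(a)=1$ for $a\neq0$. The weight of $f_1$ at the trivial character is $|q-1+e^{\pi\mathrm{i}/3}|^2=n$. At the other $q-1$ characters it is $|e^{\pi\mathrm{i}/3}-1|^2=1$, and we take these characters as the $\xi_{1j}$.

For $i\geq2$, identify $\ZZ_{q-1}$ with $\mathbb{F}_q^\times$ and let $f_i$ be the restriction of a non-trivial additive character of $\mathbb{F}_q$. The numbers $\hat f_i(\xi)$ are Gauss sums. Hence the weight is $1$ at the trivial character, which we take as $\xi_{i1}$, and it is $q$ at the other $q-2$ characters, which we take as the remaining $\xi_{ij}$. Now apply Proposition~\ref{prop:blocks}.
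\end{proof}

\section{Circulants of width two}\label{sec:two}

To give a complex Hadamard matrix, Proposition~\ref{prop:blocks} needs $g_i\geq N-1$ and $g_ig_j<n$, which leaves very few orders. In this section we allow the order to run through an arithmetic progression.

Throughout, $m\geq3$ is such that a real Hadamard matrix of order $m+1$ exists, and
\[
n=24m+1,\qquad s=\sqrt n/4 .
\]
Asymptotic notation refers to $m\to\infty$. Note that $s^2/m=\frac32+O(1/m)$.

\subsection{Reduction to order 24}
Dephase the real Hadamard matrix, and delete its first row and column. This leaves an $m\times m$ matrix $W$ with entries $\pm1$ such that
\[
W\one=W^T\one=-\one,\qquad WW^T=(m+1)I-J .
\]
For a pair $z=(z^+,z^-)$ of numbers, or of matrices of the same size, put
\[
\alpha(z)=\frac{\sqrt{m+1}}{2}\,(z^+-z^-),\qquad
\beta(z)=\frac{(m-1)z^++(m+1)z^-}{2}.
\]
Both maps commute with complex conjugation.

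\begin{lem}\label{lem:border}
Let $M=(M^+,M^-)$ be a pair of $24\times24$ matrices with entries in $\TT$. Suppose that
\begin{enumerate}
\item $\alpha(M)/\sqrt n$ is unitary;
\item $\beta(M)\one=-\one$, and $\beta(M)/\sqrt n$ restricts to a unitary operator on $\one^\perp$.
\end{enumerate}
Then
\[
H=\begin{pmatrix}1&\one^T\\ \one&Q\end{pmatrix},\qquad
Q=\frac{M^+-M^-}{2}\otimes W+\frac{M^++M^-}{2}\otimes J,
\]
is a dephased complex Hadamard matrix of order $n$.
\end{lem}

\begin{proof}
Each entry of $Q$ is an entry of $M^+$ or of $M^-$, according to the sign of the corresponding entry of $W$. On $\CC^{24}\otimes\one$, the matrix $Q$ acts as $\beta(M)$. On $\CC^{24}\otimes\one^\perp$, it acts as $\alpha(M)\otimes W/\sqrt{m+1}$, and $W/\sqrt{m+1}$ is unitary on $\one^\perp$. Hence $Q\one=-\one$, and $Q/\sqrt n$ restricts to a unitary operator on the orthogonal complement of $\one$ in $\CC^{n-1}$. It follows that $QQ^*=nI-J$, and therefore $HH^*=nI$.
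\end{proof}

\subsection{Completions}
From now on, a \emph{pair} is a pair of complex numbers. Given $F,G\in\CC$, there is a unique pair $z=\langle F,G\rangle$ with $\alpha(z)=sF$ and $\beta(z)=sG$, namely
\begin{equation}\label{eq:inverse}
z^+=\frac sm\Big(G+\sqrt{m+1}\,F\Big),\qquad
z^-=\frac sm\Big(G-\frac{m-1}{\sqrt{m+1}}\,F\Big).
\end{equation}
Expanding the squares, we see that every pair $z$ satisfies
\begin{equation}\label{eq:energy}
(m-1)|\alpha(z)|^2+|\beta(z)|^2=\frac m2\Big((m-1)|z^+|^2+(m+1)|z^-|^2\Big).
\end{equation}

\begin{defn}
Let $a_1,a_2$ be pairs. A \emph{completion} of $(a_1,a_2)$ consists of pairs $b_1,b_2$ such that
\begin{gather}
|a_k^\epsilon+b_k^\epsilon|=|a_k^\epsilon-b_k^\epsilon|=1\qquad(k=1,2,\ \ \epsilon=\pm),\label{eq:C1}\\
|\beta(b_1)|^2+|\beta(b_2)|^2=s^2,\label{eq:C2}\\
|\alpha(b_1)|^2+|\alpha(b_2)|^2=s^2.\label{eq:C3}
\end{gather}
\end{defn}

Put
\begin{equation}\label{eq:E}
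E=\frac{2m^2}{s^2}-m=\frac{m(8m-1)}{n}=\frac13\Big(m-\frac{n-1}{6n}\Big).
\end{equation}

\begin{lem}\label{lem:energy}
Let $a_k=\langle F_k,G_k\rangle$ for $k=1,2$, and suppose that
\begin{equation}\label{eq:balance}
(m-1)\big(|F_1|^2+|F_2|^2\big)+|G_1|^2+|G_2|^2=E .
\end{equation}
Then \eqref{eq:C1} and \eqref{eq:C2} imply \eqref{eq:C3}.
\end{lem}

\begin{proof}
By \eqref{eq:C1}, we have $|a_k^\epsilon|^2+|b_k^\epsilon|^2=1$. So the sum of \eqref{eq:energy} over the four pairs $a_1,a_2,b_1,b_2$ equals $2m^2$. The pairs $a_1,a_2$ contribute $s^2E=2m^2-ms^2$, and hence $b_1,b_2$ contribute $ms^2$. Now subtract \eqref{eq:C2} and divide by $m-1$.
\end{proof}

To satisfy \eqref{eq:C1} we use the map
\[
\Phi(a)=\mathrm{i}\,\frac{a}{|a|}\sqrt{1-|a|^2}\qquad(0<|a|<1).
\]
It is smooth and odd, and $|a\pm\Phi(a)|=1$.

\begin{lem}\label{lem:phi}
Let $a=\langle F,G\rangle$, where $|F|^2=\frac13+O(1/m)$ and $G=O(1)$. For large $m$, the pair $b=(\Phi(a^+),\Phi(a^-))$ is defined, and $|\beta(b)|=s|G|+O(1)$.
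\end{lem}

\begin{proof}
Let $\omega=F/(\sqrt2\,|F|)$. By \eqref{eq:inverse},
\[
a^\pm=\pm\omega+sG/m+O(1/m),
\]
and $sG/m=O(m^{-1/2})$. In particular, $0<|a^\pm|<1$ for large $m$. Since $\Phi$ is odd, it has the same real differential $\Lambda$ at $\omega$ and at $-\omega$. By Taylor's formula,
\[
b^\pm=\pm\Phi(\omega)+\frac sm\Lambda(G)+O(1/m).
\]
Therefore
\[
\beta(b)=\frac m2(b^++b^-)-\frac12(b^+-b^-)=s\Lambda(G)+O(1).
\]
In polar coordinates, $\Phi$ sends $(\rho,\varphi)$ to $(\sqrt{1-\rho^2},\varphi+\pi/2)$. At $\rho=1/\sqrt2$, it preserves the radius and its radial derivative is $-1$. So $\Lambda$ is an isometry.
\end{proof}

\subsection{Two block circulant matrices}
We write $\ZZ_3=\{0,1,-1\}$. Define the real numbers
\[
\gamma=\frac{1-n^{-1/2}}{6},\qquad
\delta=-\frac{1+n^{-1/2}}{4},\qquad
\zeta=\sqrt{\frac{1-\delta^2}{3}} .
\]
Given $u\in\CC$ and $v,\tau\in\mathbb{R}$, define $F_{k,c}$ and $G_{k,c}$ by the array
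\begin{equation}\label{eq:array}
\begin{array}{c|cccc}
c & F_{1,c} & F_{2,c} & G_{1,c} & G_{2,c}\\ \hline
0 & u & 0 & \gamma & 0\\
1 & v & \mathrm{i}\tau & \gamma+\mathrm{i}\zeta & \delta\\
-1 & v & -\mathrm{i}\tau & \gamma-\mathrm{i}\zeta & \delta
\end{array}
\end{equation}
The two zeros in the first row will be the source of the parameters. Let $\mathbf F$ be the $6\times6$ matrix whose block in position $(i,j)\in\ZZ_3\times\ZZ_3$ is
\[
\begin{pmatrix}F_{1,c}&F_{2,c}\\ \overline{F_{2,c}}&\overline{F_{1,c}}\end{pmatrix},\qquad c=j-i,
\]
and define $\mathbf G$ in the same way.

\begin{lem}\label{lem:six}
We have $\mathbf G\one=-n^{-1/2}\one$, and $\mathbf G$ restricts to a unitary operator on $\one^\perp$. The matrix $\mathbf F$ is unitary provided that
\begin{equation}\label{eq:u}
|u+2v|=1,\qquad |u-v|^2=1-3\tau^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the $3\times3$ circulant matrix with first row $(0,\mathrm{i},-\mathrm{i})$. It is Hermitian, $\overline T=-T$, $T\one=0$ and $T^2=3I-J$. After reordering the basis, $\mathbf G$ and $\mathbf F$ become
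\[
\begin{pmatrix}\gamma J+\zeta T&\delta(J-I)\\ \delta(J-I)&\gamma J-\zeta T\end{pmatrix},
\qquad
\begin{pmatrix}(u-v)I+vJ&\tau T\\ -\tau T&(\bar u-v)I+vJ\end{pmatrix}.
\]
Both preserve the plane $U$ spanned by $(\one,0)$ and $(0,\one)$, and both preserve $U^\perp$.

On $U$, the matrix $\mathbf G$ has the eigenvectors $(\one,\one)$ and $(\one,-\one)$, with eigenvalues $3\gamma+2\delta=-n^{-1/2}$ and $3\gamma-2\delta=1$. On $U^\perp$, it is Hermitian and its square is $3\zeta^2+\delta^2=1$.

On $U$, the matrix $\mathbf F$ is diagonal, with entries $u+2v$ and $\bar u+2v$. On $U^\perp$, we have $\mathbf F\mathbf F^*=|u-v|^2+3\tau^2$.
\end{proof}

\begin{prop}\label{prop:complete}
For large $m$, there are $u\in\CC$ and $v,\tau\in\mathbb{R}$ satisfying \eqref{eq:u} with the following property. If $a_{k,c}=\langle F_{k,c},G_{k,c}\rangle$, then $(a_{1,c},a_{2,c})$ has a completion $(b_{1,c},b_{2,c})$ for every $c\in\ZZ_3$.
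\end{prop}

\begin{proof}
We treat the rows of \eqref{eq:array} in turn.

\medskip

\noindent\emph{The row $c=1$.} For $\theta\in[0,1]$, let $\tau=\theta/m$ and define $v>0$ by
\[
(m-1)(v^2+\tau^2)+\gamma^2+\zeta^2+\delta^2=E .
\]
This is \eqref{eq:balance} for the row $c=1$. By \eqref{eq:E}, it gives $v^2=\frac13+O(1/m)$. This estimate and the following ones are uniform in $\theta$.

Put $b_{1,1}^\pm=\Phi(a_{1,1}^\pm)$. Since $\gamma\to\frac16$, $\delta\to-\frac14$ and $\zeta^2\to\frac5{16}$, Lemma~\ref{lem:phi} gives
\[
|\beta(b_{1,1})|^2/s^2=\gamma^2+\zeta^2+o(1)=\tfrac{49}{144}+o(1).
\]
Next, by \eqref{eq:inverse},
\[
a_{2,1}^\pm=\frac sm\Big(\delta\pm\frac{\mathrm{i}\theta}{\sqrt m}+O(m^{-3/2})\Big).
\]
These two numbers are non-zero and of size $O(m^{-1/2})$. Put $b_{2,1}^\pm=\pm\Phi(a_{2,1}^\pm)$, with the signs as indicated. As $\delta<0$, we get
\[
b_{2,1}^\pm=\pm\mathrm{i}\Big(-1\pm\frac{\mathrm{i}\theta}{|\delta|\sqrt m}\Big)+O(1/m)
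=\mp\mathrm{i}-\frac{\theta}{|\delta|\sqrt m}+O(1/m).
\]
Hence $\beta(b_{2,1})=-\theta\sqrt m/|\delta|+O(1)$. Altogether,
\[
\frac{|\beta(b_{1,1})|^2+|\beta(b_{2,1})|^2}{s^2}=\frac{49}{144}+\frac{32}{3}\,\theta^2+o(1).
\]
For each large $m$, the left hand side is continuous in $\theta$. It is less than $1$ at $\theta=0$ and greater than $1$ at $\theta=1$. Fix a value of $\theta$ at which it equals $1$; this fixes $\tau$ and $v$. Now \eqref{eq:C1} and \eqref{eq:C2} hold, so $(b_{1,1},b_{2,1})$ is a completion by Lemma~\ref{lem:energy}.

\medskip

\noindent\emph{The row $c=-1$.} This row is the complex conjugate of the previous one, so we take $b_{k,-1}=\overline{b_{k,1}}$.

\medskip

\noindent\emph{The row $c=0$.} The conditions \eqref{eq:u} place $u$ on two circles. Their radii tend to $1$, and the distance $3v$ between their centres tends to $\sqrt3$. For large $m$ the circles meet, and we let $u$ be a common point.

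By Lemma~\ref{lem:six}, we have $\mathbf F\mathbf F^*=I$ and $\mathbf G\mathbf G^*=I-\frac{n-1}{6n}J$. Comparing diagonal entries, we obtain
\[
(m-1)\sum_{k,c}|F_{k,c}|^2+\sum_{k,c}|G_{k,c}|^2=m-\frac{n-1}{6n}=3E .
\]
The rows $c=\pm1$ satisfy \eqref{eq:balance}, and therefore so does the row $c=0$. In other words, $(m-1)|u|^2+\gamma^2=E$, and so $|u|^2=\frac13+O(1/m)$.

Put $b_{1,0}^\pm=\Phi(a_{1,0}^\pm)$. By Lemma~\ref{lem:phi},
\[
s^2-|\beta(b_{1,0})|^2=\big(\tfrac{35}{36}+o(1)\big)s^2,
\]
which lies between $1$ and $m^2$ for large $m$. Since $a_{2,0}=(0,0)$, condition \eqref{eq:C1} holds for every $b_{2,0}\in\TT^2$. As $b_{2,0}$ runs over $\TT^2$, the number $|\beta(b_{2,0})|$ takes all values in $[1,m]$. We can thus choose $b_{2,0}$ so that \eqref{eq:C2} holds, and Lemma~\ref{lem:energy} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:24}]
Take the pairs $a_{k,c}$ and $b_{k,c}$ of Proposition~\ref{prop:complete}, and let $(t_i)_{i\in\ZZ_3}\in\TT^3$. For $i,j\in\ZZ_3$ and $c=j-i$, put
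\[
(b_{1,ij},b_{2,ij})=\begin{cases}
(b_{1,c},b_{2,c}) & \text{if } i\neq j,\\
(b_{1,0},t_ib_{2,0}) & \text{if } i=j.
\end{cases}
\]
Because $a_{2,0}=(0,0)$, this is a completion of $(a_{1,c},a_{2,c})$ in both cases.

The column vectors
\[
e_0=(1,1,-1,-1)^T,\quad e_1=(1,-1,1,-1)^T,\quad e_{-1}=(1,-1,-1,1)^T,
\]
together with $\one$, form an orthogonal basis of $\CC^4$. For $\epsilon=\pm$, let $M^\epsilon$ be the $24\times24$ matrix whose block in position $(i,j)\in\ZZ_3\times\ZZ_3$ is
\[
\begin{pmatrix}a_{1,c}^\epsilon&a_{2,c}^\epsilon\\[2pt] \overline{a_{2,c}^\epsilon}&\overline{a_{1,c}^\epsilon}\end{pmatrix}\otimes J
+
\begin{pmatrix}b_{1,ij}^\epsilon&b_{2,ij}^\epsilon\\[2pt] -\overline{b_{2,ij}^\epsilon}&\overline{b_{1,ij}^\epsilon}\end{pmatrix}\otimes e_ce_c^T,
\qquad c=j-i.
\]
The entries of $e_ce_c^T$ are $\pm1$, so all entries of $M^\epsilon$ lie in $\TT$ by \eqref{eq:C1}.

The matrices $\alpha(M)$ and $\beta(M)$ preserve each summand of the orthogonal decomposition
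\[
\CC^{24}=(\CC^6\otimes\one)\oplus\bigoplus_{c\in\ZZ_3}(\CC^6\otimes e_c).
\]
On $\CC^6\otimes\one$, they act as $4s\mathbf F=\sqrt n\,\mathbf F$ and $4s\mathbf G=\sqrt n\,\mathbf G$. On $\CC^6\otimes e_c$, the only non-zero blocks of $\alpha(M)$ are in the positions $(i,j)$ with $j=i+c$, and they are
\[
4\begin{pmatrix}\alpha(b_{1,ij})&\alpha(b_{2,ij})\\[2pt] -\overline{\alpha(b_{2,ij})}&\overline{\alpha(b_{1,ij})}\end{pmatrix}.
\]
By \eqref{eq:C3}, each of these blocks is $\sqrt n$ times a unitary matrix. By \eqref{eq:C2}, the same is true for $\beta(M)$. Together with Lemma~\ref{lem:six}, this verifies both hypotheses of Lemma~\ref{lem:border}.

We obtain a dephased complex Hadamard matrix of order $24m+1$ that depends continuously on $(t_i)\in\TT^3$. Each number $t_ib_{2,0}^-$ appears in it at a fixed position, so different parameters give different matrices.
\end{proof}

\section{Prime orders}\label{sec:primes}

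It remains to find primes of the form $24m+1$, where $m+1$ is known to be the order of a real Hadamard matrix. We quote two results.

\begin{thm}[Craigen \cite{Craigen}]\label{thm:craigen}
For every odd $g\geq3$, there is a real Hadamard matrix of order $2^tg$, where $t=4\lceil\frac16\log_2((g-1)/2)\rceil+2$.
\end{thm}

The order of a real Hadamard matrix can always be doubled. Hence a real Hadamard matrix of order $2^tk$ exists for all positive integers $k$ and $t$ with
\begin{equation}\label{eq:craigen}
t\geq\tfrac23\log_2k+6 .
\end{equation}

The second result is a special case of the bound for the least prime in a progression whose modulus has only small prime factors.

\begin{thm}[\cite{Chang}; see also \cite{Iwaniec}]\label{thm:linnik}
Let $\varepsilon>0$. If $q$ is sufficiently large and has no prime factors other than $2$ and $3$, then every residue class coprime to $q$ contains a prime smaller than $q^{12/5+\varepsilon}$.
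\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $t$ be a large integer and let $q=24\cdot2^t$. By Theorem~\ref{thm:linnik}, there is a prime $n\equiv-23\pmod q$ with $n<q^{2.44}$. Write $n+23=qk$. For large $t$ we have $1\leq k\leq q^{1.45}$, and so
\[
\tfrac23\log_2k+6\leq\tfrac{29}{30}(t+5)+6\leq t .
\]
By \eqref{eq:craigen}, there is a real Hadamard matrix of order $2^tk$. With $m=2^tk-1$ we have $n=24m+1$, so Theorem~\ref{thm:24} applies once $t$ is large enough. Since $n\geq q-23$, letting $t\to\infty$ gives infinitely many primes.
\end{proof}

Theorem~\ref{thm:primes} does not determine the set of primes in Problem~\ref{prob:main}. For instance, our constructions give no complex Hadamard matrices of order $11$. By Theorem~\ref{thm:typeII}, any obstruction at a prime $n\geq7$ must come from the condition on the moduli of the entries. This leaves the following question.

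\begin{prob}
Is there a continuous family of complex Hadamard matrices of order $n$ for every sufficiently large prime $n$?
\end{prob}

\end{document}
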